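\documentclass[12pt]{article}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\cM}{{\cal M}}
\newcommand{\cS}{{\cal S}}
\newcommand{\cT}{{\cal T}}

\begin{document}

\title{Scalar boundary data for Einstein's field equations and geometric uniqueness}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
In 2009 Friedrich proposed the eigenvalues of the second fundamental form of a convex time-like boundary as covariant data for Einstein's vacuum equations, and he formulated a test of this idea. We show that the test is passed but that the problem is ill posed. Arbitrarily close to the round cylinder in Minkowski space there is any finite number of non-isometric solutions which have the same Cauchy data and the same boundary values of \emph{all} orientation independent scalar invariants, of any order. If the edge is a sphere, arbitrarily small changes of the eigenvalues destroy existence, and at an open and dense set of solutions the linearized problem admits no estimate, whatever loss of derivatives is allowed.
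\end{abstract}

\section{Introduction}

We study whether scalar quantities, which need no frame for their definition, can serve as data for Einstein's vacuum equations on a time-like boundary.

In the Cauchy problem isometric data have isometric maximal developments \cite{cbg}. In the presence of a time-like boundary the first general existence theorem is due to Friedrich and Nagy \cite{fn}, and Kreiss, Reula, Sarbach and Winicour \cite{krsw} gave a formulation in terms of wave equations. In both cases the data are components taken with respect to a time-like vector field which has no geometric meaning. Friedrich \cite{f09} explained how this prevents one from comparing solutions by comparing their data.

He also indicated a way out. Under a convexity condition the second fundamental form of the boundary has a distinguished time-like eigenvector $T$. He suggested that its three eigenvalues might be prescribed, and he left two questions open.

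\begin{itemize}
\item[(a)] {\it Must a solution be flat if it starts out as the round solid cylinder in Minkowski space and its boundary keeps the eigenvalues of that cylinder?}
\item[(b)] {\it Do the eigenvalues, together with $T$, define a well posed initial boundary value problem?}
\end{itemize}

\noindent
The first question was meant as a test for the second.

Later work has concentrated on other data. Fournodavlos and Smulevici \cite{fs1,fs2} obtained existence and geometric uniqueness for totally geodesic and for umbilic boundaries (see also \cite{f21}). Kreiss and Winicour \cite{kw} considered a conformal metric of rank two together with a component of the extrinsic curvature. An and Anderson proved well-posedness for the induced metric under a condition on the Brown--York tensor \cite{aa1}, and for a modification of these data which is not fully covariant \cite{aa2}.

The negative results closest to ours concern Dirichlet, Neumann and conformal data. In \cite{aa0} obstructions to existence are derived from the constraints on the boundary, as they will be in Section 3. Linearized non-uniqueness and instability at symmetric backgrounds are discussed in \cite{agm,lrsw,sal}. To our knowledge neither (a) nor (b) has been answered.

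We show that the answer to (a) is yes (Theorem \ref{test}) and that the answer to (b) is no. Each of Hadamard's three requirements fails. Existence fails for arbitrarily small changes of the data of any solution with spherical edge (Theorem \ref{nonex}). Uniqueness fails arbitrarily close to the flat cylinder, and it is not restored by prescribing further orientation independent scalars, not even infinitely many (Theorem \ref{nonuni}). These two results concern exact solutions of the field equations. Finally, at \emph{every} solution of Friedrich's class the linearized problem has no estimate on domains of dependence, and at a generic solution with spherical edge it has no estimate on time slabs either (Theorem \ref{noest}).

\section{Some observations}

All fields are smooth and the signature is $(-,+,+,+)$. Let $\cS$ be a compact connected $3$-manifold with boundary $\Sigma$, and set
\[
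\cM=[0,t_*]\times \cS,\qquad \cT=[0,t_*]\times\Sigma .
\]
We identify $\cS$ and the \emph{edge} $\Sigma$ with their copies at $t=0$. A \emph{solution} is a Ricci flat Lorentz metric $g$ on $\cM$ for which $\cT$ is time-like and the slices $\{t=const.\}$ are space-like.

Let $N$ be the outward unit normal of $\cT$ and $k_{ab}$ the induced metric, with connection $D$. Let $\chi_{ab}=\nabla_aN_b$ be the second fundamental form, $\chi$ its trace and $\chi^*_{ab}$ its trace free part. The contracted equations of Codazzi and Gauss read
\begin{equation}\label{gc}
D^a\chi_{ab}=D_b\chi,\qquad R[k]=\chi^2-\chi_{ab}\,\chi^{ab}.
\end{equation}

The conditions considered in \cite{f09} are
\[
(*)\quad \chi^*_{ab}\ \mbox{is positive definite},\qquad\qquad (**)\quad\chi>0 .
\]
As shown there, $(*)$ implies that $\chi^a{}_b$ has a future directed time-like unit eigenvector $T$. Its eigenvalue $\lambda_0$ and the eigenvalues $\lambda_1,\lambda_2$ on $T^\perp$ satisfy $\lambda_0<\chi/3<\lambda_1,\lambda_2$. We only need that such a $T$ exists with
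\[
\lambda_0<\lambda_1,\,\lambda_2 ,
\]
and we call the solution \emph{null convex} in that case. Since $\lambda_0$ is simple, $T$ is unique and smooth.

Friedrich's invariants are $\chi$, $\chi^{*}_{ab}\chi^{*ab}$ and $\det(\chi^{*a}{}_b)$. They determine the characteristic polynomial of $\chi^a{}_b$, whose smallest root is $\lambda_0$. They are therefore equivalent to the smooth functions
\[
\Lambda=(\lambda_0,\ \lambda_1+\lambda_2,\ Q),\qquad Q=(\lambda_1-\lambda_2)^2 .
\]

To prescribe these functions one must label the points of $\cT$. No formulation is written out in \cite{f09}, but the role given there to the time-like vector field leads to the following one. Each point of $\cT$ is reached from a unique point $y\in\Sigma$ by following $T$ for a proper time $\tau$. We call $(\tau,y)$ the \emph{dragged coordinates}. They cover $[0,\tau_*]\times\Sigma$, where $\tau_*>0$ is the length of the shortest flow line. The problem to be discussed is:

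\vspace{.2cm}
\noindent
{\it Find a null convex solution with given Cauchy data on $\cS$ and given $\Lambda=\Lambda(\tau,y)$.}
\vspace{.2cm}

\noindent
The consistency conditions at the edge involve only the Taylor series of $\Lambda$ at $\tau=0$. They are certainly satisfied if this series is that of a solution with the given Cauchy data.

The \emph{flat model} is the region $\{r\le R\}$ of Minkowski space. Here $\cS$ is the Euclidean ball $B_R$ with vanishing second fundamental form, $T=\partial_t$, and the eigenvalues are $(0,1/R,1/R)$. It satisfies $(*)$ and $(**)$.

We shall use the following two facts more than once.

\begin{lemma}\label{iso}
Suppose that $T$ is orthogonal to $\Sigma$ and that $\lambda_0=\mu(\tau)$ and $\lambda_1=\lambda_2=\lambda(\tau)$ for $0\le\tau\le\tau_1\le\tau_*$. Then, in this region,
\[
T^\flat=-d\tau,\qquad (\lambda-\mu)\,D_aT^a=-2\,T(\lambda).
\]
\end{lemma}

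\begin{proof}
With $w=\lambda-\mu>0$ we have $\chi_{ab}=\lambda k_{ab}+wT_aT_b$ and $\chi=2\lambda+\mu$. The first of equations (\ref{gc}) becomes
\[
w\,(D_TT)^\flat+\big(T(w)+w\,D_aT^a\big)\,T^\flat=T(\lambda+\mu)\,d\tau .
\]
Evaluation on $T$ gives the second assertion. What remains is $w\,(D_TT)^\flat=T(\lambda+\mu)\,\beta$ with $\beta=T^\flat+d\tau$. Since ${\cal L}_T\beta=(D_TT)^\flat$, this is a linear homogeneous ODE for $\beta$ along the flow lines. At points of $\Sigma$ the form $\beta$ annihilates both $T$ and the tangent plane of $\Sigma$. Thus $\beta=0$.
\end{proof}

\begin{lemma}\label{umb}
If a component $\Sigma'$ of $\Sigma$ has non-zero Euler characteristic, then $Q$ has a zero on $\{\tau\}\times\Sigma'$ for each $\tau\in[0,\tau_*]$.
\end{lemma}

\begin{proof}
Projection along $T$ identifies $T^\perp$ with the tangent bundle of this surface. If $Q$ had no zero there, the eigenspaces of $\min(\lambda_1,\lambda_2)$ would define a line field on it.
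\end{proof}

\section{The flat model and the question of existence}

Question (a) is the case $\mu=0$ of the following result. We need no gauge assumptions, and the solution need not be known to be flat for an initial interval of time.

\begin{theorem}\label{test}
Let a null convex solution have the Cauchy data of the flat model and the eigenvalues $(\mu(\tau),1/R,1/R)$ for $0\le\tau\le\tau_*$. Then $k=-d\tau^2+\gamma$ in this region, with metrics $\gamma=\gamma(\tau)$ on $\Sigma$ which satisfy
\begin{equation}\label{gb}
\int_\Sigma|\partial_\tau\gamma|^2_\gamma\;dA_\gamma=64\,\pi R\,\mu(\tau).
\end{equation}
If $\mu=0$, both fundamental forms are those of the flat model in this region, and $g$ is flat on every slab $\{t\le t_1\}$ on whose boundary $\tau\le\tau_*$. In particular $g$ is flat on $\cM$ if $t=\tau$ on $\cT$.
\end{theorem}

\begin{proof}
On $\Sigma$ write $N=\cosh\vartheta\;\nu_1+\sinh\vartheta\;\nu_0$, where $\nu_0$ is the unit normal of $\cS$ and $\nu_1$ is the outward unit normal of $\Sigma$ in $\cS$. Let $\gamma_0$ be the round metric of $\Sigma$. Since $\cS$ is totally geodesic, the restriction of $\chi_{ab}$ to $\Sigma$ is $\cosh\vartheta\;\gamma_0/R$. Comparison with $\chi_{ab}=k_{ab}/R+wT_aT_b$ gives
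\[
(\cosh\vartheta-1)\,\gamma_0/R=w\,(T^\flat\otimes T^\flat)|_{T\Sigma}.
\]
The left hand side has rank $0$ or $2$ and the right hand side has rank at most $1$. Both must vanish, so $T$ is orthogonal to $\Sigma$.

Lemma \ref{iso} now gives $k=-d\tau^2+\gamma$ and $tr_\gamma\,\partial_\tau\gamma=0$. The area of $(\Sigma,\gamma)$ is thus always $4\pi R^2$, and
\[
R[k]=R[\gamma]+\tfrac14\,|\partial_\tau\gamma|^2_\gamma .
\]
By (\ref{gc}), $R[k]=2/R^2+4\mu/R$. Integrating over $\Sigma$ and using $\int R[\gamma]\,dA_\gamma=8\pi$ we obtain (\ref{gb}).

If $\mu=0$ it follows that $\gamma=\gamma_0$, so that $k_{ab}$ and $\chi_{ab}$ are those of the model. The equations of Gauss and Codazzi show that $R_{abcd}$ and $R_{abc\mu}N^\mu$ vanish on this part of $\cT$. The remaining components of the curvature tensor vanish there because the Ricci tensor does. In the same way the curvature vanishes on $\cS$. In the energy identity for the Bel--Robinson tensor on the slab, the initial energy and the flux through $\cT$ are therefore zero. Gronwall's inequality shows that the curvature vanishes on the slab.
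\end{proof}

The proof also shows why the test is misleading. The single equation $Q=0$ imposes \emph{two} conditions on $\chi_{ab}$, because it makes the trace free part on $T^\perp$ vanish. The test thus fixes four quantities and not three. The data of the flat model lie on the border of the set of attainable data.

\begin{theorem}\label{nonex}
Let $\delta>0$.

\noindent
(i) Let $\Lambda$ be the data of a null convex solution whose edge has a component of non-zero Euler characteristic. Then no null convex solution has the data $\Lambda+(0,0,\delta e^{-1/\tau})$ on any interval $[0,\tau_1]$.

\noindent
(ii) No null convex solution with the Cauchy data of the flat model has the eigenvalues $(-\delta e^{-1/\tau},1/R,1/R)$ on any interval $[0,\tau_1]$.
\end{theorem}

\begin{proof}
The data in (i) have $Q>0$ for $\tau>0$, which contradicts Lemma \ref{umb}. The data in (ii) contradict (\ref{gb}).
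\end{proof}

In both cases the data satisfy the consistency conditions at all orders, and as $\delta\to0$ they converge in $C^\infty$ to the data of a solution. For small $\delta$ they satisfy $(*)$ and $(**)$ if the limit does. Part (ii) shows that respecting the topological restriction of Lemma \ref{umb} does not suffice for existence.

\section{Scalar invariants and geometric uniqueness}

One might hope to avoid Theorem \ref{nonex} by admitting only data which are induced by some solution, or by choosing other scalars. Neither helps.

A \emph{scalar invariant} is a rule which assigns to each null convex solution a function $I[g]$ on $\cT$ and which is local and covariant. This means that $I[g]=I[\tilde g]\circ F$ whenever $F$ is a time orientation preserving isometry between neighbourhoods of boundary points of two solutions $g$ and $\tilde g$. The eigenvalues are examples. So are all complete contractions of $\chi_{ab}$, $T$, $N$, the curvature tensor, and their covariant derivatives of any order.

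\begin{theorem}\label{nonuni}
For every $n\ge1$ there is a $t_*>0$ such that for all small $\delta>0$ there exist solutions $g_\sigma$, $\sigma\in\{1,-1\}^n$, on $[0,t_*]\times B_R$ with the following properties.

\noindent
(i) They agree with the Minkowski metric at all orders on $\cS$ and converge to it in $C^\infty$ as $\delta\to0$. In particular they satisfy $(*)$ and $(**)$.

\noindent
(ii) Every scalar invariant is the same function of $(\tau,y)$ for all $\sigma$.

\noindent
(iii) No two of them are related by an isometry between neighbourhoods of $\cS$ which fixes $\cS$ pointwise. With respect to all such isometries which merely map $\cS$ onto itself they fall into at least $2^{n-2}$ classes.
\end{theorem}

We first construct an axisymmetric wave which enters the flat model through $n$ separate bands on $\Sigma$. We then reverse the sign of its twist in each band independently.

\subsection{A wave with twist}

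Let $r,\theta,\varphi$ be polar coordinates on $B_{2R}$. Choose disjoint closed intervals $\Theta_1,\dots,\Theta_n\subset\,]0,\pi[$ with interior points $\theta_j$. Choose smooth functions $f_j(r,\theta)\ge0$ which vanish for $r\le R$ and for $\theta$ outside a compact subset of the interior of $\Theta_j$, and which are positive for $r>R$ and $\theta$ near $\theta_j$. Set
\[
\hat g=u^2dr^2+r^2d\theta^2+r^2\sin^2\theta\,(d\varphi+\alpha\,dr)^2,\qquad
\alpha=\delta\sum_j\int_0^\theta f_j(r,\theta')\,d\theta' .
\]
Near the axis $\alpha$ depends only on $r$, so the terms containing it are smooth there.

This is a quasi-spherical metric in the sense of Bartnik \cite{bartnik}. The coordinate spheres have mean curvature $2/(ru)$, and the trace free part of their second fundamental form has squared norm $\sin^2\theta\,(\partial_\theta\alpha)^2/(2u^2)$. Hence
\[
R[\hat g]=\frac{2}{r^2}\Big(1-\frac1{u^2}\Big)+\frac{4\,\partial_ru}{r\,u^3}-\frac{2\,\Delta_{S^2}u}{r^2u}-\frac{\sin^2\theta\,(\partial_\theta\alpha)^2}{2u^2}.
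\]
The metric $\hat g$, with vanishing second fundamental form, satisfies the vacuum constraints if
\[
2r\,\partial_ru=u^2\Delta_{S^2}u+u-u^3+\tfrac14\,r^2\sin^2\theta\,(\partial_\theta\alpha)^2\,u .
\]
This is a parabolic equation on $S^2$ with $r$ as evolution parameter, and for $\delta=0$ it is solved by $u=1$. By the standard theory of such equations \cite{taylor} it has for small $\delta$ a unique smooth positive solution on $R/2\le r\le 2R$ with $u=1$ at $r=R/2$, and $u\to1$ in $C^\infty$ as $\delta\to0$. By uniqueness, $u$ is axisymmetric and equal to $1$ for $r\le R$. We extend it by $1$ to the centre.

We develop these data in Cartesian wave coordinates, with unit lapse and zero shift at $t=0$. By local existence, uniqueness and Cauchy stability \cite{ringstroem} we obtain for small $\delta$ a vacuum metric $g$ on $\{0\le t\le R/4,\ r\le 2R-2t\}$, which tends to the Minkowski metric in $C^\infty$ as $\delta\to0$. It is equal to the Minkowski metric on $\{r+t\le R\}$, and it has the Killing field $\eta=\partial_\varphi$.

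Away from the axis write
\[
g=\bar g+V\,(d\varphi+A)^2,\qquad V=g(\eta,\eta),
\]
where $\bar g$, $V$ and $A$ are fields on the space of the variables $(t,r,\theta)$. In vacuum the twist form of a Killing field is closed \cite{geroch}. With matching orientations it is
\begin{equation}\label{twist}
*(\eta^\flat\wedge d\eta^\flat)=V^{3/2}\;\bar*\,dA=d\psi .
\end{equation}
The identity $d(dA)=0$ says that $\psi$ solves the scalar wave equation of the $3$-dimensional Lorentz metric $V^{-3}\bar g$. At $t=0$ we have $dA=\partial_\theta\alpha\;d\theta\wedge dr$. We can thus choose the orientation and the constant of integration so that
\[
\psi=0,\qquad \partial_t\psi=\rho\,\sum_jf_j\qquad\mbox{at }t=0,
\]
with a positive function $\rho$. We need two properties of $\psi$.

First, by the finite speed of propagation there is a $t_*\le R/4$, independent of small $\delta$, such that $dA$ vanishes on $\cM=\{t\le t_*,\ r\le R\}$ near the cones $\{\theta\in\partial\Theta_j\}$. It also vanishes for $r\le 3R/4$, where the metric is flat.

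Second,
\begin{equation}\label{pos}
\psi(t,R,\theta)>0\quad\mbox{for small $t>0$ and $\theta$ near $\theta_j$}.
\end{equation}
To see this we use Hadamard's expansion (\cite{bgp}, Chapter 2). In a small neighbourhood of a point of a $3$-dimensional Lorentz manifold, the fundamental solution of the wave operator supported in the past of a point $q$ is the locally integrable function $G_q=\Gamma^{-1/2}(U+O(\Gamma))$. Here $\Gamma$ is the squared Lorentzian distance from $q$, the function $U$ is smooth and positive, and the error bound is uniform in $q$. Thus $G_q>0$ inside the past cone of $q$ if the neighbourhood is small. By Green's formula $\psi(q)$ is the integral over $\{t=0\}$ of $G_q\,\partial_t\psi$ with respect to a positive density. For $q=(t,R,\theta)$ as in (\ref{pos}) the interior of the past cone contains $(0,R,\theta)$, and hence points where $f_j>0$. This proves (\ref{pos}).

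\subsection{Reversing the twist}

Let ${\cal F}_j$ be the $2$-form on $\cM$ which equals $dA$ where $\theta\in\Theta_j$ and vanishes elsewhere. By the first property it is smooth and closed. Define
\[
A_j=\int_0^\theta \iota_{\partial_\theta}{\cal F}_j\;d\theta',\qquad B=\sum_j(\sigma_j-1)\,A_j .
\]
Then $dA_j={\cal F}_j$. The form $B$ vanishes near $r=0$ and near $\theta=0$, and near $\theta=\pi$ it is a closed form in $t$ and $r$ alone. It is therefore smooth on $\cM$, and so is
\[
g_\sigma=g+\eta^\flat\otimes B+B\otimes\eta^\flat+V\,B\otimes B=\bar g+V\,(d\varphi+A+B)^2 .
\]
Since $dA$ vanishes at all orders on $\cS$ and tends to zero with $\delta$, the same is true of $B$. This gives (i).

We have $d(A+B)=\sigma_j\,dA$ where $\theta\in\Theta_j$, and $d(A+B)=dA$ elsewhere. Locally in $(t,r,\theta)$ we can thus write $A+B=\pm A+da$. The map
\begin{equation}\label{lociso}
(t,r,\theta,\varphi)\mapsto(t,r,\theta,\pm(\varphi+a))
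\end{equation}
is then a local isometry from $g_\sigma$ to $g$. Near the axis the upper sign applies and $a$ depends only on $t$ and $r$, so that the map is smooth there as well. It follows that $g_\sigma$ is Ricci flat.

The maps (\ref{lociso}) preserve $\cT$, the time orientation, and the functions $t$ and $\theta$. A scalar invariant is independent of $\varphi$, so it is the same function of $(t,\theta)$ for all $g_\sigma$. For the same reason the fields $T$ of all the $g_\sigma$ project onto one and the same vector field in the $(t,\theta)$-plane. The values of $t$ and $\theta$ at the point with dragged coordinates $(\tau,y)$ therefore do not depend on $\sigma$. This proves (ii).

\subsection{Comparison of the solutions}

Let $\psi_\sigma$ be the twist potential of $\eta$ with respect to $g_\sigma$ which vanishes on $\cS$. By (\ref{twist}), $\psi_\sigma=\sigma_j\psi$ where $\theta\in\Theta_j$.

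Let $F$ be an isometry from $g_\sigma$ to $g_{\sigma'}$ between connected neighbourhoods of $\cS$, and suppose first that it fixes $\cS$ pointwise. Killing fields which agree on a hypersurface coincide, so $F_*\eta=\eta$. Since $F$ also preserves the orientation, $\psi_{\sigma'}\circ F=\psi_\sigma$. With (\ref{pos}) we conclude that $\sigma_j=\sigma'_j$ for all $j$.

Now suppose only that $F(\cS)=\cS$, so that $F$ restricts on $\cS$ to some $O\in O(3)$. We claim that $O$ preserves the axis. By (ii), $\Lambda(\tau,Oy)=\Lambda(\tau,y)$ for small $\tau$. If $O$ moved the axis, $\Lambda$ would be invariant under the rotations about two different axes and would depend only on $\tau$. On the axis $\lambda_1=\lambda_2$ by symmetry, so this would hold everywhere. Lemma \ref{iso} would give $g_\sigma(T,\eta)=-\eta(\tau)=0$, and $\eta$ would be an eigenvector of $\chi^a{}_b$.

On the other hand $\iota_Nd\eta^\flat$ restricts on $\cT$ to $2\chi_{ab}\eta^b$. The pull-back of the twist form to $\cT$ is thus, up to a constant factor, the dual of $\eta_{[a}\chi_{b]c}\eta^c$. It would vanish, and $\psi_\sigma$ would be zero on $\cT$ near $\Sigma$. This contradicts (\ref{pos}) and proves the claim.

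The subgroup of $O(3)$ which preserves the axis has four components, and its identity component acts by isometries of each $g_\sigma$. If two isometries, from $g_\sigma$ to $g_{\sigma'}$ and to $g_{\sigma''}$, restrict to the same component, then $\sigma'=\sigma''$ by the first case. Each class thus contains at most four of the $g_\sigma$. This completes the proof of Theorem \ref{nonuni}. \qed

\subsection{Invariants which depend on the orientation}

The maps (\ref{lociso}) may reverse the orientation, so Theorem \ref{nonuni} does not cover pseudo-scalars. On a toroidal boundary these do not help either. For small $t_*$ consider the plane waves
\[
g_\beta=-dt^2+dx^2+a(v)^2(\cos\beta\,dy^1+\sin\beta\,dy^2)^2+b(v)^2(\cos\beta\,dy^2-\sin\beta\,dy^1)^2
\]
on $\{0\le t\le t_*,\ |x|\le1-t^2/2\}\times\mathbb{R}^2/\mathbb{Z}^2$, with $v=t+x-1$. Let $a=b=1$ for $v\le0$, and let $a_{,vv}=e^{-1/v}a$ and $b_{,vv}=-e^{-1/v}b$ for $v>0$. Since $a_{,vv}/a+b_{,vv}/b=0$, these are vacuum solutions. They have the same flat Cauchy data. At the edge the eigenvalues are $(-1,0,0)$, so that $(*)$ holds, though $(**)$ does not.

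The $g_\beta$ are related by local rotations of $(y^1,y^2)$, which preserve the orientation. All scalars and pseudo-scalars are therefore functions of $\tau$, on each boundary component, which do not depend on $\beta$. An isometry which fixes $\cS$ pointwise preserves the Killing fields $\partial_{y^1},\partial_{y^2}$ and hence their scalar products as functions of $\tau$. On the component $x>0$ we have $a>b$ for $\tau>0$, so these products determine $\beta$ modulo $\pi$. We obtain a continuum of inequivalent solutions with the same data.

\section{The linearized problem}

The solutions of Section 4 are symmetric, and the obstructions of Section 3 are global on $\Sigma$. We now show that the eigenvalue problem also has a local defect, which needs no symmetry.

\subsection{Formulation of the result}

Fix a null convex solution $g$. For a symmetric tensor field $h$ on $\cM$ we denote by a prime the first variation of a quantity when $g$ is varied in the direction $h$. The dragged coordinates vary as well. Their variation is the vector field $X$ on $\cT$ determined by
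\begin{equation}\label{X}
T'+[X,T]=0,\qquad X|_\Sigma=0 .
\end{equation}
If $Z$ is a tensor field on $\cT$ formed from the metric, its variation at fixed $(\tau,y)$ is
\[
\dot Z=Z'+{\cal L}_XZ .
\]
It does not change if we add to $h$ a term ${\cal L}_Yg$ with $Y$ tangent to $\cT$ and zero on $\Sigma$. The linearized boundary datum is $\dot\Lambda$.

To measure the solution we use $W_{abc}=D_a\chi_{bc}-D_b\chi_{ac}$. By Codazzi's equation these are the components of the Weyl tensor with one normal index. Let $K\subset\cM$ be compact and $q\in K\cap\cT$. We say that the linearized problem \emph{admits an estimate at $q$ on $K$} if there is an $m$ such that
\begin{equation}\label{est}
|\dot W(q)|\le const.\,\Big(\|Ric'\|_{C^m(K)}+\|\dot\Lambda\|_{C^m(K\cap\cT)}\Big)
\end{equation}
for all smooth $h$ which vanish near $\cS$. Here $\|\cdot\|_{C^m(K)}$ is the supremum over $K$ of the derivatives of order $\le m$. This is a weak requirement. Any finite loss of derivatives is allowed, as it is in the Nash--Moser argument of \cite{aa1}, and only a gauge invariant quantity is to be controlled.

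Call a point of $\cT$ with $0<t<t_*$ \emph{regular} if near it there is a smooth orthonormal frame $e_0=T,e_1,e_2$ of eigenvectors of $\chi^a{}_b$. This is the case where $Q>0$ and in the interior of $\{Q=0\}$, so the regular points are open and dense in $\cT$. The integral curves of $e_1$ and $e_2$ are the space-like \emph{lines of curvature}. We shall consider the condition
\[
(G)\quad\mbox{\it at some point of $\Sigma$:}\quad Q>0,\quad e_1(t)=0,\quad e_1(e_1(t))>0 ,
\]
where $e_1$ is either of the two space-like eigenvectors. It says that a line of curvature touches the edge from the future, and it does not depend on the choice of the time function.

\begin{theorem}\label{noest}
Let $g$ be a null convex solution.

\noindent
(i) At no regular point $q$ does the linearized problem admit an estimate on the causal past $J^-(q)$.

\noindent
(ii) If $(G)$ holds, then for every small $t_1>0$ there is a point at which it admits no estimate on the slab $\{t\le t_1\}$.

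\noindent
(iii) If $\Sigma$ has a component of non-zero Euler characteristic, $(G)$ holds on a subset of the null convex solutions which is open and dense in the $C^\infty$ topology.
\end{theorem}

\subsection{Surface waves along the lines of curvature}

\begin{lemma}\label{wkb}
Let $q$ be regular and let $c(s)$ be the integral curve of $e_1$ with $c(0)=q$. Let $K\ni q$ be a compact set which contains, with each point of $K\cap\cT$, the flow line of $T$ leading to it from $\Sigma$. If $c(s)\notin K$ for small $s\neq0$, there is no estimate at $q$ on $K$.
\end{lemma}

\begin{proof}
We use asymptotic solutions in the manner of Lax \cite{lax}, with a complex phase. On a vacuum background
\begin{equation}\label{ric}
Ric'_{\mu\nu}=-\tfrac12(Lh)_{\mu\nu}+\nabla_{(\mu}C_{\nu)},
\end{equation}
where
\[
(Lh)_{\mu\nu}=\Box h_{\mu\nu}+2R_{\mu\alpha\nu\beta}h^{\alpha\beta},\qquad
C_\mu(h)=\nabla^\nu h_{\mu\nu}-\tfrac12\nabla_\mu\,tr\,h .
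\]
The linearized Bianchi identity gives $\Box\,C(h)=C(Lh)$.

\vspace{.2cm}
\noindent
{\it The phase.} Choose a function $\phi$ near $q$ in $\cT$ with $e_1(\phi)=0$ whose gradient $\xi$ has the frame components $(\xi^0,\xi^1,\xi^2)=(1,0,2)$ at $q$. On a small flow box $\{|s|\le2s_0\}\times{\cal U}$ of $e_1$ around $q$, disjoint from $\Sigma$, we then have
\[
\xi^1=0,\qquad \xi^0\xi^2\neq0,\qquad \kappa=\sqrt{k(\xi,\xi)}>0 .
\]
Let $x\ge0$ be the distance from $\cT$. We set $e_3=N=-\partial_x$ and extend the frame parallelly along the normal geodesics. Indices $a,b,c$ take the values $0,1,2$. There is a formal power series $\Phi=\phi+i\kappa x+O(x^2)$ in $x$ with $g(d\Phi,d\Phi)=0$.

\vspace{.2cm}
\noindent
{\it The interior equations.} We look for a formal solution
\[
h=e^{i\Phi/\epsilon}\sum_{j\ge0}\epsilon^ja_j
\]
whose coefficients $a_j$ are formal power series in $x$. With $a_{-1}=0$, the equation $Lh=0$ is equivalent to
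\begin{equation}\label{transp}
2\,\nabla_{\nabla\Phi}\,a_j+(\Box\Phi)\,a_j=i\,La_{j-1}.
\end{equation}
On $\cT$ we have $\nabla\Phi=\xi-i\kappa N$, which is transverse to $\cT$. Thus (\ref{transp}) determines the $a_j$ from arbitrarily given boundary values $b_j=a_j|_{x=0}$.

In equations with index $j$ we write $\simeq$ for equality up to terms of two kinds: terms which contain $b_{j-1}$ undifferentiated, and linear differential expressions in $b_0,\dots,b_{j-2}$. Solving (\ref{transp}) for $\nabla_Na_{j-1}$, we find that the coefficient of $\epsilon^{j-1}e^{i\phi/\epsilon}$ in $\nabla_Nh|_\cT$ is
\begin{equation}\label{dtn}
\simeq\ \kappa\,b_j+\frac1{i\kappa}\,\xi(b_{j-1}),
\end{equation}
where $\xi$ acts on each frame component separately.

\vspace{.2cm}
\noindent
{\it The boundary conditions.} We set $(b_j)_{3a}=0$. Then $b_j=d_j+p_j$, where $d_j$ consists of the four diagonal components and $p_j$ of the components $01$, $02$, $12$. With this choice, and up to terms algebraic in $h$, we have on $\cT$
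\begin{equation}\label{chi'}
\chi'_{ab}=\tfrac12(\nabla_Nh)_{ab}+\dots,\qquad
C_3=\tfrac12(\nabla_Nh)_{33}-\tfrac12k^{ab}(\nabla_Nh)_{ab}+\dots
\end{equation}

Because $\lambda_0$ is simple, $T'$ depends algebraically on $\chi'_{ab}$ and $h$. Because $T(\phi)\ne0$, the differential equation in (\ref{X}) has a unique formal solution $X=e^{i\phi/\epsilon}\sum\epsilon^jX_j$. Its coefficient $X_j$ is algebraic in $b_j$ and a differential expression in $b_0,\dots,b_{j-1}$.

We require on $\cT$
\begin{equation}\label{bc}
(\chi^i{}_i)'+X(\lambda_i)=0\quad(i=0,1,2,\ \mbox{no sum}),\qquad C_3=0,\qquad C_a=0 .
\end{equation}
The components of $\Lambda'$ are $(\chi^0{}_0)'$, $(\chi^1{}_1)'+(\chi^2{}_2)'$ and $2(\lambda_1-\lambda_2)\big((\chi^1{}_1)'-(\chi^2{}_2)'\big)$. The first three conditions therefore imply $\dot\Lambda=0$.

By (\ref{dtn}) and (\ref{chi'}) the first four conditions take the form
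\[
\kappa\,d_j+\frac1{i\kappa}\,\xi(d_{j-1})\simeq0 .
\]
They give $d_0=0$. Recursively they express $d_j$ as a term algebraic in $p_{j-1}$ plus a differential expression in $p_0,\dots,p_{j-2}$. We eliminate the $d_j$ in this way. Then $d_j\simeq0$, and all derivatives of $d_{j-1}$ are $\simeq0$.

It remains to satisfy
\[
C_a=(\nabla_Nh)_{3a}+k^{bc}(\nabla_bh)_{ca}-\tfrac12\,e_a(tr\,h)=0 .
\]
By (\ref{dtn}) and $(b_j)_{3a}=0$ the first term contributes only terms $\simeq0$. So does the last one, which involves only the diagonal components. We are left with
\begin{equation}\label{pj}
i\,\xi^c(p_j)_{ca}+k^{bc}\,e_b\big((p_{j-1})_{ca}\big)\simeq0 .
\end{equation}

\vspace{.2cm}
\noindent
{\it The transport equation.} For a general $\xi$ the map $p\mapsto\xi^cp_{ca}$ has determinant $\pm2\,\xi^0\xi^1\xi^2$. (Three characteristic planes also occur in the problem of prescribed principal strains \cite{dy}.) For our $\xi$ the map is
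\[
p\mapsto(\xi^2p_{02},\ \xi^0p_{01}+\xi^2p_{12},\ \xi^0p_{02}).
\]
Its kernel is spanned by the tensor $P$ with $P_{01}=\xi^2$, $P_{02}=0$, $P_{12}=-\xi^0$. Its range is the kernel of the linear form $\ell(\omega)=\xi^0\omega_0-\xi^2\omega_2$. For any function $z$,
\[
\ell\big(k^{bc}e_b(zP_{c\,\cdot})\big)=\xi^0e_1(z\,\xi^2)+\xi^2e_1(z\,\xi^0)
=2\,\xi^0\xi^2\,e_1(z)+e_1(\xi^0\xi^2)\,z .
\]

Equation (\ref{pj}) for $j=0$ gives $p_0=z_0P$. If it is solvable for the index $j$, it gives $p_j=\tilde p_j+z_jP$, with $z_j$ arbitrary and $\tilde p_j$ determined by the preceding coefficients. By the last formula, the condition that it be solvable for the index $j+1$ is a linear ODE for $z_j$ along $e_1$. This ODE is homogeneous for $j=0$. At $s=0$ we prescribe $z_0$ with compact support in the interior of ${\cal U}$ and $z_0(q)=1$, and $z_j=0$ for $j\ge1$. This determines all $b_j$, and they all vanish near the lateral boundary of the flow box.

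The formal series $C(h)$ solves $\Box\,C=0$ and vanishes on $\cT$. Its coefficients satisfy transport equations of the form (\ref{transp}) with zero boundary values, so $C=0$. By (\ref{ric}) we have $Ric'=0$ as a formal series.

\vspace{.2cm}
\noindent
{\it Truncation.} Take $s_0$ so small that $c(s)\notin K$ for $0<|s|\le2s_0$. Since $K$ is closed, we can take ${\cal U}$ and $x_0>0$ so small that $K$ does not meet
\[
\{s_0\le|s|\le2s_0\}\times\overline{\cal U}\times\{x\le x_0\}.
\]
Truncate the series for $\Phi$, $h$ and $X$ at a high order in $\epsilon$ and $x$. Multiply the truncated $h$ and $X$ by a cut-off function of $s$ and $x$ which is supported in $\{|s|<2s_0,\ x<x_0\}$ and equals $1$ where $|s|\le s_0$ and $x$ is small. We obtain smooth fields $h_\epsilon$ and $X_\epsilon$ which vanish near $\cS$.

After shrinking $x_0$ we have ${\rm Im}\,\Phi\ge c_0x$ with some $c_0>0$, so that $x^l\,|e^{i\Phi/\epsilon}|=O(\epsilon^l)$ for every $l$. The errors caused by the cut-off in $x$ are exponentially small, and those caused by the cut-off in $s$ lie outside $K$. Each derivative costs at most a factor $\epsilon^{-1}$. For given $m$ we can thus choose the order of truncation so that $Ric'$, $\Lambda'+X_\epsilon(\Lambda)$ and $T'+[X_\epsilon,T]$ are $O(\epsilon)$ in $C^{m+1}$ on $K$ and $K\cap\cT$ respectively.

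Let $X$ now be the exact solution of (\ref{X}) for $h_\epsilon$. Integration along the flow lines of $T$, which stay in $K$, gives $X-X_\epsilon=O(\epsilon)$ in $C^{m+1}(K\cap\cT)$. Hence the right hand side of (\ref{est}) is $O(\epsilon)$.

On the left hand side, ${\cal L}_XW$ and the terms containing the variation of the connection are $O(\epsilon^{-1})$ at $q$. By (\ref{dtn}) and (\ref{chi'}),
\[
\dot W_{212}(q)=\frac{i\kappa}{2\epsilon^2}\,e^{i\phi/\epsilon}\,\xi^2P_{12}+O(\epsilon^{-1})
=-\frac{i\kappa\,\xi^0\xi^2}{2\epsilon^2}\,e^{i\phi/\epsilon}+O(\epsilon^{-1}).
\]
This is unbounded as $\epsilon\to0$. The real or the imaginary part of $h_\epsilon$ violates (\ref{est}).
\end{proof}

\subsection{Proof of Theorem \ref{noest}}

(i) The set $J^-(q)$ is compact and contains the past flow lines of $T$ through its points on $\cT$. A causal curve from $c(s)$ to $q$ would take a time $O(|s|)$ and would thus stay close to $q$. Since $c$ is space-like, there is no such curve for small $s\ne0$. Lemma \ref{wkb} applies.

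\vspace{.2cm}
\noindent
(ii) At the point given by $(G)$ the vector $e_1$ is tangent to $\Sigma$, and the derivative of the function $e_1(t)$ in this direction is positive. By the implicit function theorem every nearby slice $\{t=t_1\}$ contains a point $q\in\cT$ with $Q>0$, $e_1(t)=0$ and $e_1(e_1(t))>0$. Then $t(c(s))>t_1$ for small $s\neq0$, and Lemma \ref{wkb} applies to the slab.

\vspace{.2cm}
\noindent
(iii) The same use of the implicit function theorem shows that $(G)$ is an open condition. To prove density we keep the metric and move the boundary. A region bounded by a nearby hypersurface is identified with $\cM$ by a diffeomorphism which preserves $t$ and is close to the identity.

We first move $\cT$ slightly inwards, so that it can afterwards be deformed in both directions. By Lemma \ref{umb} the new edge contains a point $p$ with $\lambda_1=\lambda_2$. Now replace the boundary by the graph of a small function $f$ with $f(p)=0$ and $df(p)=0$. The tangent planes of $\cT$ and $\Sigma$ at $p$ do not change. The tensor $\chi_{ab}(p)$ changes by a fixed non-zero multiple of the Hessian of $f$. If the Hessian is kept fixed, $D_a\chi_{bc}(p)$ changes by the same multiple of the third derivatives of $f$. We can therefore make the following three changes, each as small as we like.

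First, we replace $\chi_{ab}(p)$ by its image under a small Lorentz transformation, so that $T$ is not orthogonal to $\Sigma$ at $p$. We still have $\lambda_1=\lambda_2$ at $p$. Choose an orthonormal basis $e_1,e_2$ of $T^\perp$ at $p$ with $e_1$ tangent to $\Sigma$. Then $e_2(t)\ne0$, and we can assume $e_2(t)>0$.

Second, we adjust the third derivatives of $f$ so that $\zeta=D_1\chi_{12}(p)\neq0$.

Third, we add $\varepsilon\,e_1^\flat\otimes e_1^\flat$ to $\chi_{ab}(p)$, where $\varepsilon$ has the sign of $\zeta$. Then $e_1$ and $e_2$ are eigenvectors at $p$ with $\lambda_1-\lambda_2=\varepsilon$, and $D_1\chi_{12}(p)=\zeta+O(\varepsilon)$.

Extend $e_1,e_2$ as eigenvector fields. Differentiation of $\chi(e_1,e_i)=0$ gives
\[
D_1\chi_{1i}=(\lambda_1-\lambda_i)\;k(D_{e_1}e_1,e_i),\qquad i=0,2 .
\]
Since $\lambda_1-\lambda_0$ stays away from zero, we find at $p$
\[
e_1(t)=0,\qquad e_1(e_1(t))=D_1D_1t+dt(D_{e_1}e_1)=\frac{\zeta}{\varepsilon}\,e_2(t)+O(1).
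\]
The last expression is positive for small $|\varepsilon|$, and $(G)$ holds. \qed

\section{Conclusions}

The two questions raised in \cite{f09} have opposite answers. The eigenvalues of the round cylinder force the solution to be flat, but they do so because two of them coincide. As free data the eigenvalues do not define a well posed problem. In the case of main interest, that of a spherical edge, existence fails for small changes of the data of every solution, uniqueness fails arbitrarily close to the flat model, and linear stability fails generically. The instability is carried by surface waves which travel along the space-like lines of curvature and need not meet the initial hypersurface.

The failure of uniqueness is not due to a poor choice of invariants. No family of orientation independent scalars determines the solution near the flat model, because none of them detects the sign of the twist in the individual bands. This is consistent with the positive results of \cite{fn,aa1}, where the data contain a tensor which records the polarization of the incoming radiation. Our results do not speak against the use of the eigenvector $T$ together with data of that kind.

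Some limits of the analysis should be stated. Theorem \ref{noest} concerns the linearized equations with a source term. On a toroidal boundary whose lines of curvature are transverse to the slices it excludes estimates on domains of dependence, but it does not decide whether estimates on slabs hold. Pseudo-scalar data have been excluded only in the toroidal example of Section 4.4, and we do not know whether they can be of use on a sphere.

\end{document}
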